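\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\gra}[1]{\bm{#1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sT}{\mathsf{T}}

\begin{document}

\title{Scale--dependent probability distribution functions as a consequence of the two dimensional Magnetohydrodynamic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Intermittency in 2D MHD turbulence is deduced from the equations of motion. We consider decaying or mechanically stirred flows at infinite Reynolds number, with finite one--point moments. We prove that, if energy is dissipated and the one--point Probability Distribution Function (PDF) of the magnetic field is bounded, the scaling exponents of the Els\"asser fields obey $\zeta_p\le\max\{p/4,(p+2)/5\}$ for $p\ge3$. This lies strictly below the known bound $p/3$ for every $p>3$, and it implies that the joint PDF of the fluctuations cannot keep its shape across scales. No closure, no continuity of the fields and no hypothesis on the geometry of the dissipation are used. Explicit bounds follow for the parameter $\lambda_r^2$ of the model by Castaing et al.
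\end{abstract}

\maketitle

In a turbulent flow, intense fluctuations gain statistical weight as the scale $r$ decreases \cite{Frisch}. This can be measured through the exponents $\zeta_p$ of the structure functions, which depart from the Kolmogorov values $p/3$, or through the deformation of the Probability Distribution Functions (PDFs) of the increments. In two dimensional magnetohydrodynamics (MHD) both effects are strong. Anomalous exponents were obtained numerically in \cite{Grauer,PPC,Biskamp}. Sorriso--Valvo et al.\ \cite{Sorriso} found in simulations that the PDFs change with the scale, and described the change through the width $\lambda_r$ of the log--normal mixture of gaussians introduced by Castaing et al.\ \cite{Castaing}. Much less has been derived from the equations. The energy conservation theorems of \cite{CKS,Kang}, which extend \cite{CET}, show that a dissipative flow has $\zeta_p\le p/3$ for $p\ge3$. This bound and the exact third--order law \cite{PP} both allow self--similar statistics. In three dimensions, Giardi and Sz\'ekelyhidi \cite{Giardi} have recently built non--conservative ideal flows, with a nowhere vanishing magnetic field, for every H\"older exponent below $1/3$. Rigorous corrections to $p/3$ are known for the Euler equations, by methods which extend to other conservation laws \cite{DeRosaIsett,DDII}, but they assume that at least part of the dissipation lies on a set of lower dimension. In this paper we prove that in 2D MHD such an assumption is not needed: the scale dependence observed in \cite{Sorriso} is a necessary feature of the energy cascade. To our knowledge, no bound below $p/3$ had been derived for these equations.

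The flows we consider are solutions, in the sense of distributions, of
\begin{equation}
\partial_t\gra z^\pm+\nabla\cdot(\gra z^\mp\gra z^\pm)+\nabla\Pi=\gra f\ ,\qquad\nabla\cdot\gra z^\pm=0\ ,
\label{mhd}
\end{equation}
for $0<t<T$ in a periodic square of side $L$. Here $\gra z^\pm=\gra v\pm\gra b$ are the Els\"asser variables, $\Pi$ is the total pressure, of zero mean, and $\gra f$ is a bounded solenoidal force, possibly zero. A mean magnetic field is allowed. We make two standing assumptions. The first is that all the one--point moments of $\gra z=(\gra z^+,\gra z^-)$ over space--time are finite. The second is that, in the local balance \cite{Duchon} of the energy $E=|\gra z|^2/4$,
\begin{equation}
\partial_tE+\nabla\cdot\Big(\tfrac14\sum_\pm\gra z^\mp|\gra z^\pm|^2+\Pi\gra v\Big)=\gra f\cdot\gra v-D\ ,
\label{energy}
\end{equation}
the dissipation $D$ is a non--negative measure, as it is for any strong limit of smooth viscous and resistive flows. Brackets denote averages over space, over the direction of the separation $\gra r$, and over time, with a fixed smooth weight which is positive in $(0,T)$ and vanishes at both ends. With $\delta\gra z=\gra z(\gra x+\gra r)-\gra z(\gra x)$, we set
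$$
\varepsilon=\langle D\rangle\ ,\qquad S_r^{(p)}=\langle|\delta\gra z|^p\rangle\ ,\qquad
\zeta_p=\liminf_{r\to0}\frac{\ln S_r^{(p)}}{\ln(r/L)}\ .
$$

Our main result is the following. {\it Suppose that $\varepsilon>0$ and that, for some $d>0$, the fraction of space--time where the magnetic field is weak obeys
\begin{equation}
{\rm Prob}\,(|\gra b|<b_0)\le C\,b_0^{\,d}\qquad\mbox{for all }b_0>0\ .
\label{weak}
\end{equation}
Then}
\begin{equation}
\zeta_p\le\max\left\{\frac p4\,,\ \frac{p+d}{3+d}\right\}\qquad\mbox{\it for all }p\ge3\ .
\label{main}
\end{equation}
The right hand side is smaller than $p/3$ for every $p>3$ and $d>0$. Any bounded one--point PDF of $\gra b$, a gaussian for instance, gives $d=2$ (see table~\ref{tableone}).

The bound rests on a second result, which does not use (\ref{weak}) and which says where the dissipation can take place. {\it If $\zeta_4>1$, then $D$ is concentrated on the magnetic nulls. Precisely, there is $\gamma>0$ such that, for $D$--almost every point $X=(t,x,y)$, the means over the space--time ball of center $X$ and radius $r\to0$ satisfy}
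\begin{equation}
{\rm mean}\,|\gra b|^4=O(r^{4\gamma})\ ,\qquad{\rm mean}\,|\gra v|^4=O(1)\ .
\label{null}
\end{equation}

The two terms in (\ref{main}) have a simple heuristic meaning. In the plane only pseudo--Alfv\'en waves exist \cite{Tronko}, and they interact weakly wherever $\delta z\ll b$. The flux is then at most of the Iroshnikov--Kraichnan size $\delta z^4/(br)$ \cite{IK}, which gives $p/4$. Fluctuations $\delta z\sim r^h$ can carry the Kolmogorov flux $\delta z^3/r$ only where $b\lesssim r^h$, that is with probability $r^{dh}$. A finite flux then needs $h\le1/(3+d)$, which gives the second term.

We now turn to the proof, starting with (\ref{null}). We remove a set of violent fluctuations, take the magnetic potential as a coordinate, and show that on the remaining set, away from the nulls, the energy flux is of fourth order in the increments. Afterwards we estimate the dissipation at the nulls. Norms $\|\cdot\|_p$ are taken in space--time, away from $t=0$ and $t=T$, and $\lesssim$ hides constants independent of the scales.

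The first step is to control increments in time as well as in space. Assume $\zeta_4>1$ and fix
$$
\tfrac14<\alpha<\alpha'<\min\{\zeta_4/4,\tfrac13\}\ ,\qquad\gamma=(\alpha'-\alpha)/2\ ,\qquad q=4\alpha\in(1,\tfrac43)\ .
$$
The smooth dyadic Fourier blocks $\gra z_k$, with wavenumbers of order $2^k$, are $O(2^{-k\alpha'})$ in $L^4$. Since $\alpha'$ can be slightly increased, interpolation with the one--point moments gives the same bound for the blocks of $\gra z^\mp\gra z^\pm$. Then (\ref{mhd}) yields $\|\nabla_X\gra z_k\|_4\lesssim2^{k(1-\alpha')}$. The pressure has twice this regularity, as for the Euler equations \cite{Colombo}. Indeed it is the sum of the terms $\Pi_{kl}=(-\Delta)^{-1}\partial_i\partial_j(z^+_{k,i}z^-_{l,j})$, and by incompressibility one derivative can be put on the block of lower wavenumber, so that
$$
\|\Pi_{kl}\|_2+2^{-\max(k,l)}\|\nabla_X\Pi_{kl}\|_2\lesssim2^{-|k-l|-(k+l)\alpha'}\ .
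$$
By the induction equation we can write $\gra b=(\partial_ya,-\partial_xa)$ with
\begin{equation}
\partial_ta+\gra z^\pm\cdot\nabla a=0\ .
\label{frozen}
\end{equation}
The components of $U=(\gra v,\nabla_Xa)$ are polynomials in $\gra z$. Summing over the blocks and interpolating as before, we find for the increments over any small space--time displacement $\xi$
\begin{equation}
\|\delta_\xi U\|_4\lesssim|\xi|^{\alpha'}\ ,\qquad\|\delta_\xi\Pi\|_2\lesssim|\xi|^{2\alpha'}\ .
\label{besov}
\end{equation}

These bounds allow discontinuous and unbounded fields, so the second step is a truncation, in the spirit of the Lipschitz truncation of Sobolev functions \cite{Acerbi}. We work near a fixed compact set, with the dyadic space--time cubes $Q$ of side $2^{-j}$, $j\ge j_0$. Let $Q^*$ be the concentric cube nine times larger, let $U_Q$ and $\Pi_Q$ be means over $Q^*$, and let $\omega_Q^4$ be the mean over $Q^*$ of $|U-U_Q|^4+|\Pi-\Pi_Q|^2$. Given a large number $\Lambda$, call $Q$ {\it bad} if $\omega_Q>\Lambda2^{-j\gamma}$. By (\ref{besov}) the bad cubes of generation $j$ have total volume $\lesssim\Lambda^{-4}2^{-j\kappa}$, where $\kappa=4(\alpha'-\gamma)>q$. For $\Lambda$ large there are none of generation $j_0$. Choose smooth functions $0\le\mu_j\le1$, equal to $1$ on the bad cubes of generation $j$, supported in the tripled cubes, and with $n$--th derivatives $O(2^{nj})$. Put
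$$
\mu^n=\sum_{j\le n}\mu_j\ ,\qquad\mu=\sum_j\mu_j\ .
$$
Since $\kappa>q$, we have $\nabla_X\mu\in L^q$. By a {\it cutoff} we mean a function $\phi\,\Xi(\mu)$, where $\phi$ is smooth with compact support and $\Xi$ is smooth, with $0\le\Xi\le1$, $\Xi(0)=1$ and $\Xi=0$ on $[1/2,\infty]$.

Cutoffs are legitimate test functions. A point with $\mu^{n-1}<1$ lies in no bad cube of generation less than $n$. Summing the oscillations, we see that the mean of $|U|^4+\Pi^2$ over its cube of generation $n-1$ is $\lesssim\Lambda^4$. The difference $\phi\,\Xi(\mu^n)-\phi\,\Xi(\mu^{n-1})$ lives on such cubes, of total volume $\lesssim\Lambda^{-4}2^{-n\kappa}$, and its gradient is $O(2^n)$. Hence, with a constant independent of $\Lambda$,
$$
\int\big(1+|U|^3+|\Pi|^{3/2}\big)\,\big|\nabla_X[\phi\,\Xi(\mu^n)-\phi\,\Xi(\mu^{n-1})]\big|\lesssim\Lambda^{-1}2^{n(1-\kappa)}\ .
$$
This is summable in $n$, and the terms containing $\gra f$ are smaller. We can thus pass to the limit in (\ref{mhd}) and (\ref{energy}) tested with $\phi\,\Xi(\mu^n)$, using dominated convergence for $D$. Testing (\ref{energy}) with the differences gives in addition
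\begin{equation}
\int\phi\,[1-\Xi(\mu)]\,dD\lesssim\Lambda^{-1}\ .
\label{lost}
\end{equation}

From now on $\Lambda$ is fixed. For $u=\gra v,a,\Pi$, let $u^{(j)}$ be the space--time average of $u$ with a smooth even kernel of radius $2^{-j}$, and define
$$
\tilde u=u^{(j_0)}+\sum_{j\ge j_0}\Xi_*(\mu_j)\,\big(u^{(j+1)}-u^{(j)}\big)\ ,
$$
where the smooth function $\Xi_*$ equals $1$ on $[0,3/4]$ and $0$ near $1$. Consider the $j$--th term of $\tilde U=(\tilde{\gra v},\nabla_X\tilde a)$, and $2^{-j}$ times its gradient. They vanish on the bad cubes of generation $j$ and are $O(\omega_Q)$ on the others (for $a$, use the Poincar\'e inequality and the fact that the kernel reproduces affine functions). They are therefore $O(2^{-j\gamma})$ uniformly and $O(2^{-j\alpha'})$ in $L^4$. The same holds for $\tilde\Pi$, with $\omega_Q^2$ and $L^2$. It follows that $\tilde U$ and $\tilde\Pi$ are H\"older continuous with exponent $\gamma$ and obey (\ref{besov}). At every point where $\mu<3/4$ they equal $\lim U^{(j)}$ and $\lim\Pi^{(j)}$, so they coincide there with $U$ and $\Pi$ almost everywhere.

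The third step is a change of coordinates near a point $X_0$ where $\tilde{\gra b}\ne0$. Take the $x$ axis along $\tilde{\gra b}(X_0)$. Outside a small ball around $X_0$, interpolate $\tilde a$ to its tangent affine function. The surfaces $\tilde a={\rm const}$ are then graphs $y=h(t,x,a)$ which fill $\mathbb R^3$. The functions
$$
\rho=\partial_ah\ ,\qquad H=\partial_xh\ ,\qquad\mbox{which satisfy}\quad\partial_aH=\partial_x\rho\ ,
$$
are H\"older continuous with exponent $\gamma$, $\rho$ lies between two positive constants, and $|H|\le1/2$. We use the coordinates $(Y,a)$ with $Y=(t,x)$. We call $\partial=(\partial_t,\partial_x)$ the {\it tangential} gradient, and write $\hat\nabla=(\partial_x,\partial_a)$. The change of variables is $C^1$ and bi--Lipschitz. It preserves bounds like (\ref{besov}), since these can be expressed through integrals over pairs of points at distance less than $r$. The divergence of a space--time current $I$ transforms as
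$$
\rho\,\nabla_X\cdot I=\partial_t(\rho I^t)+\partial_x(\rho I^x)+\partial_a(I^y-I^t\partial_th-I^x\partial_xh)\ .
$$
By (\ref{frozen}), the last bracket vanishes for $I=(1,\gra z^-)$ where $\mu<3/4$.

Take a cutoff $\chi$ supported in the small ball, with $\phi(X_0)\neq0$ and with $\Xi>0$ exactly on $[0,1/4)$. Take a second cutoff $0\le\chi_1\le1$ in the same ball, equal to $1$ wherever $\chi\ne0$. Define
$$
Z=\chi\gra z^+,\quad P=\chi\Pi,\quad J=(J^0,J^1)=\chi_1\rho\,(1,z_1^-)+(1-\chi_1)(1,0)\ ,
$$
$$
N=(\rho Z_1,\ Z_2-HZ_1)\ ,\qquad F=\big(\partial_x(\rho P)-\partial_a(HP),\ \partial_aP\big)\ .
$$
Here $F$ is the pressure gradient in the new coordinates, and $J^0$ is bounded below. The equations become
\begin{equation}
\partial\cdot J=g_0\ ,\qquad\partial\cdot(JZ)+F=g_1\ ,\qquad\hat\nabla\cdot N=g_2\ .
\label{system}
\end{equation}
With derivatives taken in the original variables,
$$
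g_1=\rho\,[\gra z^+(\partial_t+\gra z^-\cdot\nabla)\chi+\Pi\nabla\chi+\chi\gra f]\ ,\qquad g_2=\rho\,\gra z^+\cdot\nabla\chi\ ,
$$
while $g_0$ is a bounded multiple of $\nabla_X\chi_1$. Thus the $g_i$ belong to $L^q$, they have compact support, and $g_0Z=0$ almost everywhere. A cutoff is bounded and has increments $O(|\xi|)$ in $L^q$, hence $O(|\xi|^\alpha)$ in $L^4$ and $O(|\xi|^{2\alpha})$ in $L^2$. So $\cU=(\rho,H,J,Z)$ and $P$ are bounded, and on the whole of $\mathbb R^3$
\begin{equation}
\|\delta_\xi\cU\|_4\lesssim|\xi|^\alpha\ ,\qquad\|\delta_\xi P\|_2\lesssim|\xi|^{2\alpha}\ .
\label{reg}
\end{equation}
We shall deduce from (\ref{system}) and (\ref{reg}) that
\begin{equation}
\int(g_1\cdot Z+P\,g_2)\,dY\,da=0\ .
\label{goal}
\end{equation}
In the original variables the integrand is $\frac12|\gra z^+|^2(\partial_t+\gra z^-\cdot\nabla)\chi^2+\Pi\,\gra z^+\cdot\nabla\chi^2+\chi^2\gra f\cdot\gra z^+$. Therefore (\ref{goal}), added to its analogue for $\gra z^-$, means that $\int\chi^2dD=0$.

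Some notation is needed to keep track of the errors at a scale $r\le1$. Let $u_r=\exp(r^2\partial^2/2)u$ be the tangential gaussian average, let $\sT_r=\exp(r^2\partial_a^2/2)$, and let $\bar u=\sT_ru_r$. We also use filters with a variable kernel,
$$
K[k]u\,(Y,a)=\int k\big(\bar\cU(Y,a),w\big)\,u(Y+rw,a)\,d^2w\ ,
$$
where $k$ is smooth and, with all its derivatives, rapidly decreasing in $w$. A {\it filtered expression} is built from $\cU$ by finitely many smooth functions, filters $K[k]$ and three dimensional convolutions with smooth, rapidly decreasing kernels of width $r$, each occurrence of $\cU$ being filtered at least once. If $u$ is such an expression, so is $r\partial u$. A filtered expression is bounded. It obeys the first bound in (\ref{reg}) uniformly in $r$, because it commutes with translations and is Lipschitz in $\cU$ for the $L^4$ norm.

We call the expression {\it quadratic} if it vanishes, together with its linearization, at every constant state $\cU$. In this case Taylor's formula around the value of $\cU$ at the point considered bounds it by an average of $|\delta_{r\xi}\cU|^2$, with a weight rapidly decreasing in $\xi$. Hence
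\begin{equation}
\|u\|_2+r\|\partial u\|_2\lesssim r^{2\alpha}\ .
\label{rule}
\end{equation}
This is the commutator estimate of \cite{CET} in a general form. By (\ref{reg}), it also holds for filtered expressions which contain $P$ linearly and vanish when $P$ is constant.

We write $u=\cE_n$ if $r^nu$ is the sum of a term $O(r^{2\alpha})$ in $L^2$ and a term $O(r)$ in $L^q$. When a bounded function is split into two terms, both can be taken bounded at the cost of a factor $2$ in their norms: at each point, assign the sum to the larger term. Finally, we call $\psi$ {\it small} at scale $r$ if
$$
\|\psi\|_\infty\lesssim1\ ,\qquad\|\psi\|_2\lesssim r^{2\alpha}\ ,\qquad\|\delta_\xi\psi\|_4\lesssim|\xi|^\alpha\ .
$$
Quadratic expressions are small. The first two bounds give $\|\psi\|_{q/(q-1)}\lesssim r^{q-1}$, so they suffice for
\begin{equation}
\int\psi\,\cE_1=O(r^{q-1})\ .
\label{pair}
\end{equation}

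The fourth step is the central estimate:
\begin{equation}
\int F_r\cdot\psi=O(r^{q-1})\qquad\mbox{for every $\psi$ small at scale $r$}\ .
\label{key}
\end{equation}
The difficulty is that $F$ contains derivatives across the magnetic surfaces, a direction in which nothing has been averaged. By (\ref{system}), $F_r$ is nevertheless an integrable function. Put $\cL=\bar J\cdot\partial$. The expression $r[\partial\cdot(JZ)_r-\cL Z_r-\bar Z\,\partial\cdot J_r]$ is quadratic, so that (\ref{system}) gives
\begin{equation}
F_r+\cL Z_r=\cE_1\ ,\qquad\partial_xF_r+\cL\,\partial_xZ_r=\cE_2\ .
\label{mom}
\end{equation}
Consider $\Gamma=\cL N_{2,r}+\bar Z_1\cL H_r$. It has the same linearization as $\cL Z_{2,r}-\bar H\cL Z_{1,r}$, hence
\begin{equation}
\Gamma=-F_{2,r}+\bar HF_{1,r}+\cE_1\ .
\label{gam}
\end{equation}
In $\partial_a\Gamma$, the terms where the derivative falls on a barred coefficient are $\cE_2$ by (\ref{rule}). In the others we use $\partial_aN_2=g_2-\partial_x(\rho Z_1)$ and $\partial_aH=\partial_x\rho$, and then (\ref{rule}) and (\ref{mom}):
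\begin{equation}
\partial_a\Gamma=-\bar\rho\,\cL\,\partial_xZ_{1,r}+\cE_2=\bar\rho\,\partial_xF_{1,r}+\cE_2\ .
\label{dgam}
\end{equation}
Now define
$$
A=(HP)_r-H_r\bar P\ ,\qquad B=P_r-\bar P+\bar HA\ .
$$
Both vanish for constant $P$, and so obey (\ref{rule}). The same is true of $r$ times
\begin{equation}
F_{1,r}+\partial_aA=\partial_x(\rho P)_r-\bar P\,\partial_x\rho_r-H_r\,\partial_a\bar P\ .
\label{fone}
\end{equation}
With $\Gamma'=\Gamma+\bar\rho\,\partial_xA$, equations (\ref{gam})--(\ref{fone}) therefore read
$$
\partial_aB=-\Gamma'+\cE_1\ ,\qquad\partial_a\Gamma'=\cE_2\ .
$$
The function $(1-\sT_r)\Gamma'$ is the convolution of $\partial_a\Gamma'$ with a kernel whose $L^1$ norm is $O(r)$. Thus $(1-\sT_r)\partial_aB=\cE_1$. Also $\sT_r\partial_aB=\cE_1$, because $\|B\|_2\lesssim r^{2\alpha}$. We conclude that $\partial_aB=\cE_1$.

Introduce the stress $\tau^r=(HP)_r-H_rP_r$, which the pressure exerts on the corrugations of the surfaces, and the bounded coefficient $c=(1+\bar HH_r)^{-1}$. Solving the definitions of $A$ and $B$ gives $A=c\,(H_rB+\tau^r)$ and $P_r=\bar P+c\,(B-\bar H\tau^r)$. The coefficients have $a$--derivatives $O(1/r)$, since $\partial_aH_r=\partial_x\rho_r$. Consequently
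\begin{equation}
F_r=-\partial_a\big[c\,(1,\bar H)\,\tau^r\big]+\cE_1\ .
\label{force}
\end{equation}

It remains to show that $\tau^r$ is more regular in $a$ than its factors. We use the exact formula for gaussian filters \cite{Johnson}
\begin{equation}
\tau^r=2\int_0^r\big(\partial H_s\cdot\partial P_s\big)_{\sqrt{r^2-s^2}}\;s\,ds\ ,
\label{tau}
\end{equation}
which follows by differentiating $(H_sP_s)_{\sqrt{r^2-s^2}}$ in $s$. Since $\|\partial H_s\|_4\lesssim s^{\alpha-1}$ and $\|\partial P_s\|_2\lesssim s^{2\alpha-1}$, we have $\|\tau^r\|_{4/3}\lesssim r^{3\alpha}$. Let $\delta_\eta$ be the increment over a distance $\eta>0$ in $a$, and put $\cN(r)=\sup_{s\le r}\|\delta_\eta\tau^s\|_{4/3}$. The part $s<\eta$ of (\ref{tau}) contributes $O(\eta^{3\alpha})$ to $\cN$. In the rest, $\delta_\eta$ acts on one of the two factors. For the first factor, $\|\delta_\eta\partial H_s\|_4\le\eta\|\partial\partial_x\rho_s\|_4\lesssim\eta s^{\alpha-2}$.

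For the second factor, integrate the second component of (\ref{force}) in $a$, at a scale $s\ge\eta/2$. The bounded function $\delta_\eta(P_s+c\bar H\tau^s)$ is the sum of a term $O(\eta s^{2\alpha-1})$ in $L^2$ and a bounded term which is $O(\eta)$ in $L^q$, hence $O(\eta^{3\alpha})$ in $L^{4/3}$. Therefore $\delta_\eta P_s$ is the sum of a term $O(\eta s^{2\alpha-1})$ in $L^2$ and a term $O(\eta^{3\alpha}+\cN(s))$ in $L^{4/3}$. For $s\ge\eta$ the same holds for $s\,\partial\delta_\eta P_s$, which is a convolution of $\delta_\eta P_{s/2}$ with a kernel of bounded $L^1$ norm. We estimate $\partial H_s$ in $L^4$ against the first term, and by $\|\partial H_s\|_\infty\lesssim s^{\gamma-1}$ against the second. For $r>\eta$ this gives
$$
\cN(r)\lesssim\eta^{3\alpha}+\eta\int_\eta^rs^{3\alpha-2}ds+\int_\eta^rs^{\gamma-1}\big[\eta^{3\alpha}+\cN(s)\big]ds\ .
$$
As $3\alpha<1$ and $\gamma>0$, Gronwall's lemma yields $\cN(r)\lesssim\eta^{3\alpha}$.

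Let $u$ be either $\tau^r$ or a component of $c\,(1,\bar H)\tau^r$. In both cases $\|\delta_\eta u\|_{4/3}\lesssim\min(\eta,r)^{3\alpha}$. Let $\psi$ be bounded, with $\|\delta_\xi\psi\|_4\lesssim|\xi|^\alpha$. The integral $\int u\,\partial_a\sT_\eta\psi$ is $O(r^{4\alpha-1})$ for $\eta=r$, and its derivative in $\eta$ is
$$
-\eta\int\partial_a\sT_{\eta/\sqrt2}\,u\ \partial_a^2\sT_{\eta/\sqrt2}\,\psi=O(\eta^{4\alpha-2})\ .
$$
This is integrable at $\eta=0$ because $\alpha>1/4$. Hence
\begin{equation}
\int\psi\,\partial_au=O(r^{q-1})\ ,
\label{drag}
\end{equation}
and (\ref{key}) follows from (\ref{force}), (\ref{drag}) and (\ref{pair}).

The fifth step is to test (\ref{system}) with an average of $Z$ that moves with the Alfv\'en waves. On each surface, $J$ is a two dimensional field, solenoidal up to $g_0$. As in the theory of planar transport equations \cite{Bouchut,Hauray}, we use its stream function as a label. With $R=Y'-Y$ and $J\wedge R=J^0R^1-J^1R^0$, define at fixed $a$
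$$
\ell(Y,Y')=\int_0^1J(Y+\theta R)\wedge R\ d\theta=-\ell(Y',Y)\ .
$$
For any vector $e$ one has $(e\cdot\partial J)\wedge R-(R\cdot\partial J)\wedge e=g_0\,e\wedge R$. It follows, first for smooth $J$ and then by approximation, that
\begin{equation}
\begin{aligned}
e\cdot\partial_{Y'}\ell&=J(Y')\wedge e+(e\wedge R)\int_0^1\theta\,g_0(Y+\theta R)\,d\theta\ ,\\
e\cdot\partial_Y\ell&=-J(Y)\wedge e+(e\wedge R)\int_0^1(1-\theta)\,g_0(Y+\theta R)\,d\theta\ .
\end{aligned}
\label{label}
\end{equation}
Let $\varphi$ be a centered isotropic gaussian density in the plane, with partial derivatives $\varphi_1,\varphi_2$. For $\Phi=\varphi,\varphi_1,\varphi_2$ put
$$
I_\Phi[u](Y)=\frac1{r^2}\int\Phi\Big(\frac{t'-t}r,\frac{\ell(Y,Y')}r\Big)\,(J^0u)(Y')\,dY'\ ,\qquad V=I_\varphi[Z]\ .
$$
These kernels have gaussian decay in $R/r$, because $J^0$ is bounded below. In the variable $w=R/r$ they depend smoothly on the mean of $J$ over the segment. So $V$ is bounded and obeys the first bound in (\ref{reg}). From (\ref{label}),
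\begin{equation}
r\,e\cdot\partial V=-e^0I_{\varphi_1}[Z]-(J\wedge e)\,I_{\varphi_2}[Z]+O(r\hat g)\ ,\qquad
I_\Phi[1]=\int\Phi+O(r\hat g)\ ,
\label{dv}
\end{equation}
where $\hat g$ is an average of $|g_0(Y+\theta rw)|$ over $\theta\in[0,1]$ and over a gaussian $w$. The second relation holds because the integral equals $\int\Phi$ exactly when $J^0(Y')$ is replaced by $\partial_{x'}\ell$.

We evaluate in two ways the work of the pressure,
$$
\cP[V]=\lim_{s\to0}\int F_s\cdot V=\int Z\cdot(J\cdot\partial)V+\int g_1\cdot V\ .
$$
First take $e=J(Y)$ in (\ref{dv}). The term with $\varphi_2$ vanishes. The term with $\varphi_1$ gives a double integral of $\varphi_1\,(J^0Z)(Y)\cdot(J^0Z)(Y')$, which vanishes because the integrand is odd under the exchange of $Y$ and $Y'$. The remainder is $O(\int|Z|\hat g)$, and tends to zero with $r$ since $g_0Z=0$. So the cubic part of the flux has disappeared. Moreover $V\to Z$ in measure, by (\ref{dv}) and (\ref{reg}). Thus
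\begin{equation}
\lim_{r\to0}\cP[V]=\int g_1\cdot Z\ .
\label{first}
\end{equation}

For the second evaluation we compare $V$ with a filtered expression. When $J$ is constant, the kernel of $V$ is the gaussian density $m(J,w)=J^0\varphi(w^0,J\wedge w)$. By (\ref{dv}), in the integrals which give $V-\bar Z$ and $r\partial V$ we may write $Z(Y')-\bar Z(Y)$ in place of $Z(Y')$, with an error $\cE_0$. Replacing then every $J$ by $\bar J(Y)$ costs a product of two increments, which is again $\cE_0$. Hence $V=K[m]Z+\cE_0$ and $r\partial V=-K[\partial_wm]Z+\cE_0=r\partial K[m]Z+\cE_0$, the last equality coming from (\ref{rule}).

Choose the variance of $\varphi$ so large that the covariance of $m$ is at least twice the identity. Then $m=G*m'$, where $G$ is the standard gaussian and $m'$ is another centered gaussian density. Put $\Psi=K[m']Z$. The difference $\Psi_r-K[m]Z$ is quadratic, so $V'=V-\Psi_r$ is small at scale $r$, and $\partial V'=\cE_1$. A tangential increment of $V'$ over a distance $s\le r$ is bounded, and is the sum of terms $O(sr^{2\alpha-1})$ in $L^2$ and $O(s)$ in $L^q$. It is therefore $O(s^{2\alpha})$ in $L^2$, as it is trivially for $s>r$. Thus $s^2\partial^2V'_s$ is small at scale $s$, and (\ref{key}) gives
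$$
\int F_r\cdot V'=O(r^{q-1})\ ,\qquad
\frac d{ds}\int F_s\cdot V'=s\int F_{s/\sqrt2}\cdot\partial^2V'_{s/\sqrt2}=O(s^{q-2})\ .
$$
Integrating over $0<s<r$ we obtain $\cP[V']=O(r^{q-1})$, that is $\cP[V]=\int F_r\cdot\Psi+O(r^{q-1})$. Next we write
$$
F_{1,r}=\rho_r\partial_xP_r-H_r\partial_aP_r+\partial_x[(\rho P)_r-\rho_rP_r]-\partial_a\tau^r\ .
$$
The last term is handled by (\ref{drag}). The bracket is $O(r^{3\alpha})$ in $L^{4/3}$, like $\tau^r$, while $\|\partial_x\Psi\|_4\lesssim r^{\alpha-1}$. Hence
\begin{equation}
\cP[V]=\int W\cdot\hat\nabla P_r+O(r^{q-1})\ ,\qquad W=(\rho_r\Psi_1,\ \Psi_2-H_r\Psi_1)\ .
\label{work}
\end{equation}

Quadratic expressions can be dropped from $W$, by (\ref{pair}) for the first component and by (\ref{key}) for the second. Put $k=m'-G$ and $N'=(\rho,-H)$, so that $\hat\nabla\cdot N'=0$. Comparing linearizations, we find that up to a quadratic expression
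$$
W=N_r+K[k]N-K[\bar Z_1k]N'\ .
$$
The kernel $k$ is a difference of centered gaussians. Interpolating linearly between their covariances shows that $k=\partial k^i/\partial w^i$, with admissible kernels $k^i$ odd in $w$. Up to a quadratic expression, $K[k]N$ then equals $-r\partial_iK[k^i]N$. After two integrations by parts, its contribution to (\ref{work}) is
$$
-\int r\partial_iP_r\ \hat\nabla\cdot K[k^i]N\ .
$$
The divergence is the sum of $K[k^i]g_2$ and of the terms where $\hat\nabla$ falls on $\bar\cU$. The latter, multiplied by $r$, are quadratic because the $k^i$ have zero mean. So the divergence is $\cE_1$, and the contribution is $O(r^{q-1})$ by (\ref{pair}). The term with $N'$ is treated in the same way. What is left is $\int N_r\cdot\hat\nabla P_r=-\int P_r\,g_{2,r}$, whence $\cP[V]\to-\int Pg_2$. Together with (\ref{first}), this proves (\ref{goal}).

We can now establish (\ref{null}). The set $\{\mu<1/4,\ \tilde{\gra b}\ne0\}$ is covered by countably many sets $\{\chi\ne0\}$, so it carries no dissipation. By (\ref{lost}), the set $\{\mu\ge1/4\}$ carries at most $O(1/\Lambda)$. Any other point has $\tilde{\gra b}=0$ and lies in no bad cube. The means $U_Q$ over the cubes containing it converge to $\tilde U$ at the rate $2^{-j\gamma}$, and $\omega_Q\le\Lambda2^{-j\gamma}$, so (\ref{null}) holds there. Letting $\Lambda\to\infty$ completes the proof of the second result.

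The last step is to bound the dissipation at the nulls, by a localized flux estimate related to those of \cite{DeRosaIsett,DDII}. Suppose that (\ref{weak}) holds and that (\ref{main}) fails for some $p\ge3$. Then $\zeta_4>1$. Indeed $\zeta_4\ge4\zeta_p/p$ if $p\ge4$, by H\"older's inequality, and $\zeta_4\ge\zeta_p>1$ if $p<4$, by interpolation with the one--point moments. So (\ref{null}) applies. Also, by (\ref{besov}) and $\alpha'>1/4$, $\gra z$ is continuous in time with values in $L^4$. Fix $\zeta$ with
$$
\frac{p+d}{3+d}<\zeta<\min\{\zeta_p,\ p/2\}\ .
$$
We return to the original variables. A bar now denotes a purely spatial average with a smooth radial kernel $\mathcal G_r\ge0$, obtained by scaling, supported in the disc of radius $r$ and positive inside it. Let $\Omega(X)^3$ be the mean of $|\gra z-\bar{\gra z}(X)|^3+|\Pi-\bar\Pi(X)|^{3/2}$ over that disc, centered at $X$. The spatial estimate of $\Pi_{kl}$ holds in $L^{p/2}$ as well, by the Calder\'on--Zygmund inequality, so that $\|\Omega\|_p\lesssim r^{\zeta/p}$.

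The energy below the scale $r$ is $E'=\bar E-|\bar{\gra z}|^2/4\lesssim\Omega^2$. Combine (\ref{mhd}) and (\ref{energy}) into the balance of $|\gra z-\gra z_0|^2/4$ for a constant $\gra z_0$, average it, and set $\gra z_0=\bar{\gra z}(X)$. Together with the averaged induction equation, this gives
\begin{align*}
(\partial_t+\bar{\gra v}\cdot\nabla)E'+\bar D&=O\big(r^{-1}(\Omega^3+|\bar{\gra b}|\,\Omega^2)+\Omega\big)\ ,\\
(\partial_t+\bar{\gra v}\cdot\nabla)\bar{\gra b}&=O\big(r^{-1}(\Omega^2+|\bar{\gra b}|\,\Omega)\big)\ .
\end{align*}
Consider $\Theta=E'+r^2-c_0|\bar{\gra b}|^2$, with a small $c_0>0$ to be chosen. On the set $\Sigma_r=\{\Theta>0\}$ we have $|\bar{\gra b}|\lesssim\Omega+r$. At each position $\Theta$ is a continuous function of time with locally bounded variation, so the chain rule applies to smooth approximations of $\max(\Theta,0)$. Integrating it against a compactly supported $\phi(t)\ge0$, we obtain
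\begin{equation}
\int\phi\ (\mathcal G_r*1_{\Sigma_r})\,dD\lesssim\frac1r\int_{\Sigma_r}(\Omega+r)^3+r^{\zeta/p}\ .
\label{local}
\end{equation}
On $\Sigma_r$, either $|\gra b|<b_0$ or $\Omega+r+|\gra b-\bar{\gra b}|\gtrsim b_0$. By (\ref{weak}) and Chebyshev's inequality its volume is $\lesssim b_0^d+r^\zeta b_0^{-p}$, which is $O(b_0^d)$ for the choice $b_0=r^{\zeta/(p+d)}$. H\"older's inequality then bounds the first term on the right of (\ref{local}) by
$$
r^{-1+3\zeta/p}\,b_0^{\,d(1-3/p)}=r^{\,\zeta(3+d)/(p+d)-1}\ ,
$$
a positive power of $r$. Summing (\ref{local}) over dyadic $r$, we conclude that $\mathcal G_r*1_{\Sigma_r}\to0$ along these scales at $D$--almost every point.

This cannot happen at a point $X$ which satisfies (\ref{null}). Let $\gra b^{[r]}$ be the spatial average of $\gra b$ at scale $r$. Its mean over a time interval of length $r$ around $X$ is $O(r^\gamma)$. So is its variation over this interval, which the induction equation bounds by the mean of $|\gra v||\gra b|$. Thus $\gra b^{[r]}(X)=O(r^\gamma)$, and for infinitely many dyadic $r$ we must have $|\gra b^{[r/16]}(X)|\le2^{-\gamma/2}|\gra b^{[r/8]}(X)|$. For such $r$,
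$$
(1-2^{-\gamma/2})\,|\gra b^{[r/8]}(X)|\le|\gra b^{[r/8]}(X)-\gra b^{[r/16]}(X)|\ .
$$
Let $X'$ be any simultaneous point within $r/4$ of $X$. By the Cauchy--Schwarz inequality, both averages on the right differ from $\gra b^{[r]}(X')$ by $O(E'(X')^{1/2})$. Therefore $|\gra b^{[r]}(X')|^2\le C_\gamma E'(X')$, where $C_\gamma$ depends only on $\gamma$ and on the kernel. With $c_0=1/C_\gamma$, the whole disc of radius $r/4$ lies in $\Sigma_r$, and $\mathcal G_r*1_{\Sigma_r}(X)$ does not tend to zero. Since (\ref{null}) holds $D$--almost everywhere, we must have $D=0$. This contradicts $\varepsilon>0$ and proves (\ref{main}).

Two remarks connect (\ref{main}) with the quantities measured in simulations. First, consider smooth flows driven by a fixed $\gra f$, with viscosity and resistivity tending to zero. Suppose that they obey uniformly the moment bounds, condition (\ref{weak}), and $S_r^{(p)}\le Cr^\zeta$ for one $p\ge3$ and one $\zeta$ above the bound (\ref{main}). By the Aubin--Lions lemma, every subsequence has a strong limit point in $L^3$, which satisfies our assumptions and so has $D=0$. Hence their mean dissipation tends to zero. Second, the longitudinal increments $\delta z_L^\pm=\delta\gra z^\pm\cdot\gra r/r$ control the full ones. For a solenoidal field and a radial kernel $\mathcal G$, an integration by parts gives $\int\mathcal G(r)\,\delta\gra z^\pm d^2r=-\int\mathcal G'(r)\,\gra r\,\delta z_L^\pm\,d^2r$. So (\ref{main}) also bounds the smaller of the two exponents of $\langle|\delta z_L^\pm|^p\rangle$.

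We now draw the consequences for the PDFs, taking $\varepsilon>0$ and $d=2$. The mixed moment $M_r=\sum_\pm\langle\delta z_L^\mp|\delta\gra z^\pm|^2\rangle$ obeys the law of Politano and Pouquet \cite{PP}, $M_r=-4\varepsilon r+o(r)$. Indeed, (\ref{mhd}) expresses the divergence in $\gra r$ of the space--time mean of $\sum_\pm\delta\gra z^\mp|\delta\gra z^\pm|^2$ through two--point correlations, which are continuous and tend to $-8\varepsilon$, and one integrates over a disc. The ratio $S_r^{(p)}/|M_r|^{p/3}$ is unchanged when all the increments are multiplied by a common factor. It therefore depends only on the shape of the joint PDF of their longitudinal and transverse components. By (\ref{main}),
\begin{equation}
\limsup_{r\to0}\ \frac{\ln\big(S_r^{(p)}/|M_r|^{p/3}\big)}{\ln(L/r)}\ \ge\ \frac{2(p-3)}{15}\ ,\qquad3<p\le8\ .
\label{shape}
\end{equation}
{\it Hence no scale--dependent normalization of $\delta\gra z$ can make the joint PDFs collapse onto a single distribution}, whatever the energy spectrum. In the same way, the flatness $S_r^{(4)}/(S_r^{(2)})^2$ is unbounded as soon as $\zeta_2>3/5$, and $S_r^{(8)}/(S_r^{(2)})^4$ is unbounded as soon as $\zeta_2>1/2$.

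In the model of \cite{Castaing}, the moments are proportional to $\sigma_{0,r}^p\exp(p^2\lambda_r^2/2)$, where $\sigma_{0,r}$ is the typical width of the gaussians. Suppose that this describes $S_r^{(p)}$, up to bounded factors, for $3\le p\le4$, and that $\zeta_3=1$, as in the refined similarity hypothesis \cite{Frisch}. Then
\begin{equation}
\frac4{45}\ \le\ \limsup_{r\to0}\frac{\lambda_r^2}{\ln(L/r)}\ \le\ \frac16\ .
\label{lambda}
\end{equation}
To see this, note that $S_r^{(p)}/(S_r^{(3)})^{p/3}$ is comparable to $\exp[p(p-3)\lambda_r^2/2]$. By (\ref{main}) the upper limit is at least $4/(15p)$, and we let $p\to3$. For the other inequality, which does not need $\zeta_3=1$, take $p=4$. The moment bounds give $S_r^{(4)}\lesssim(S_r^{(3)})^{\theta}$ for every $0<\theta<1$, while $S_r^{(3)}\gtrsim|M_r|\gtrsim r$.

These results can be compared with earlier measurements. The growth of $\lambda_r^2$ found in \cite{Sorriso} is, under the hypotheses of (\ref{lambda}), required by the dynamics. The power law $\lambda_r^2\sim(r/L)^{-\beta}$ fitted there over one decade cannot, on the other hand, persist as $r\to0$. The intermittency exponent of the log--normal theory is nine times the ratio in (\ref{lambda}). It is thus at least $4/5$, about three times the value $0.26$ measured in neutral fluids \cite{Meneveau}. This accounts for the stronger intermittency of 2D MHD. The simulations of \cite{PPC,Biskamp} give $\zeta_4$ close to $1$, which is compatible with table~\ref{tableone} and is the threshold appearing in our second result.

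In conclusion, a two dimensional MHD flow which satisfies our assumptions and dissipates energy must be intermittent, and (\ref{main}) gives a minimal size of the correction to Kolmogorov scaling at every order $p>3$. The finiteness of $\varepsilon>0$ is a hypothesis here, as in the third--order law, and we have not shown that the bounds are attained. Unless the structure functions are asymptotic power laws, the growth in (\ref{shape}) is guaranteed only along a sequence of scales. Finally, the proof uses the conservation law (\ref{frozen}), so simulations in which the magnetic modes are forced directly are not strictly covered. The extension to such a forcing remains open.

\begin{thebibliography}{99}
\bibitem{Frisch} U. Frisch, {\it Turbulence: the legacy of A. N. Kolmogorov} (Cambridge University Press, 1995).
\bibitem{Grauer} R. Grauer and C. Marliani, Phys. Plasmas {\bf 2}, 41 (1995).
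\bibitem{PPC} H. Politano, A. Pouquet and V. Carbone, Europhys. Lett. {\bf 43}, 516 (1998).
\bibitem{Biskamp} D. Biskamp and E. Schwarz, Phys. Plasmas {\bf 8}, 3282 (2001).
\bibitem{Sorriso} L. Sorriso--Valvo, V. Carbone, P. Veltri, H. Politano and A. Pouquet, Europhys. Lett. {\bf 51}, 520 (2000); arXiv:nlin/0101054.
\bibitem{Castaing} B. Castaing, Y. Gagne and E. J. Hopfinger, Physica D {\bf 46}, 177 (1990).
\bibitem{CKS} R. E. Caflisch, I. Klapper and G. Steele, Commun. Math. Phys. {\bf 184}, 443 (1997).
\bibitem{Kang} E. Kang and J. Lee, Nonlinearity {\bf 20}, 2681 (2007).
\bibitem{CET} P. Constantin, W. E and E. S. Titi, Commun. Math. Phys. {\bf 165}, 207 (1994).
\bibitem{PP} H. Politano and A. Pouquet, Geophys. Res. Lett. {\bf 25}, 273 (1998).
\bibitem{Giardi} M. Giardi and L. Sz\'ekelyhidi Jr., {\it Onsager's conjecture for ideal magnetohydrodynamics}, arXiv:2609.19506.
\bibitem{DeRosaIsett} L. De Rosa and P. Isett, {\it Intermittency and lower dimensional dissipation in incompressible fluids}, arXiv:2212.08176.
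\bibitem{DDII} L. De Rosa, T. D. Drivas, M. Inversi and P. Isett, {\it Intermittency and dissipation regularity in turbulence}, arXiv:2502.10032.
\bibitem{Duchon} J. Duchon and R. Robert, Nonlinearity {\bf 13}, 249 (2000).
\bibitem{Tronko} N. Tronko, S. V. Nazarenko and S. Galtier, Phys. Rev. E {\bf 87}, 033103 (2013); arXiv:1212.0769.
\bibitem{IK} P. S. Iroshnikov, Astron. Zh. {\bf 40}, 742 (1963); R. H. Kraichnan, Phys. Fluids {\bf 8}, 1385 (1965).
\bibitem{Colombo} M. Colombo, L. De Rosa and L. Forcella, Nonlinearity {\bf 33}, 4818 (2020).
\bibitem{Acerbi} E. Acerbi and N. Fusco, Arch. Rational Mech. Anal. {\bf 86}, 125 (1984).
\bibitem{Johnson} P. L. Johnson, Phys. Rev. Lett. {\bf 124}, 104501 (2020).
\bibitem{Bouchut} F. Bouchut and L. Desvillettes, Differential Integral Equations {\bf 14}, 1015 (2001).
\bibitem{Hauray} M. Hauray, Ann. Inst. H. Poincar\'e C {\bf 20}, 625 (2003); arXiv:1310.0974.
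\bibitem{Meneveau} C. Meneveau and K. R. Sreenivasan, J. Fluid Mech. {\bf 224}, 429 (1991).
\end{thebibliography}

\begin{table}[h]
\caption{Upper bounds on the exponents $\zeta_p$ of a dissipative 2D MHD flow. The last two rows follow from (\ref{main}), with $d=2$ and $d\to\infty$ respectively.}
\label{tableone}
\begin{center}
\begin{tabular}{lccccc}
\hline
 & $\ p=3\ $ & $\ p=4\ $ & $\ p=5\ $ & $\ p=6\ $ & $\ p=8\ $\\
\hline
previous bound \cite{CKS,Kang} & $1$ & $4/3$ & $5/3$ & $2$ & $8/3$\\
bounded one--point PDF of $\gra b$ & $1$ & $6/5$ & $7/5$ & $8/5$ & $2$\\
$|\gra b|$ bounded away from zero & $1$ & $1$ & $5/4$ & $3/2$ & $2$\\
\hline
\end{tabular}
\end{center}
\end{table}

\end{document}
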